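# On the zeros of solutions to the generalized KdV and nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* Primary 35Q53, 35Q55; secondary 35B60, 42B10.

## §1. Introduction.

Let $u=u(x,t)$ be a real solution of the $k$-generalized Korteweg-de Vries equation

$$\partial_tu+\partial_x^3u+\mu u^k\partial_xu=0,\qquad (x,t)\in\mathbb R\times[0,T],\quad k\in\mathbb Z^+,\quad \mu=\pm1, \tag{1.1}$$

and let $\Lambda_t=\{x:u(x,t)=0\}$ be its set of zeros at time $t$. How small can $\Lambda_0$ and $\Lambda_T$ be and still force $u\equiv0$? In particular, are countably many zeros enough?

The known uniqueness theorems for (1.1) ask for much more. Saut and Scheurer [SS] assumed vanishing on an open subset of space-time, and Bourgain [B] assumed compact support throughout a time interval. For $k=1$, inverse scattering was used by Zhang [Z] to treat half-lines at two times, and by Tarama [T] to show that fast decay on the right produces analyticity. The first two-time result for all $k$ is due to Kenig, Ponce and Vega.

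**Theorem 1.1** [KPV2]. *A sufficiently smooth real solution of (1.1) vanishes identically if $\Lambda_0$ and $\Lambda_T$ both contain a half-line $(b,\infty)$.*

This was extended to differences of solutions in [KPV3]. In [EKPV1] vanishing was relaxed to decay faster than every $e^{-Lx^{3/2}}$.

For the free Schrödinger equation our question is one about the Fourier transform, and there countably many zeros do suffice. After the work of Radchenko and Viazovska [RV] and of Ramos and Sousa [RS], Kulikov, Nazarov and Sodin [KNS] found the exact threshold on the line. Zeros at $\pm j^\alpha$ at one time and at $\pm j^\beta$ at another force a Schwartz solution to vanish if $\alpha+\beta<1$, and do not if $\alpha+\beta>1$. Adve [A] treated higher dimensions.

Less is known for the nonlinear equation

$$\partial_tu=i\big(\Delta u+\lambda|u|^{2k}u\big),\qquad (x,t)\in\mathbb R^d\times[0,T],\quad k\in\mathbb Z^+,\quad\lambda\in\mathbb R. \tag{1.2}$$

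Kehle and Ramos [KR] proved uniqueness from logarithmically spaced zeros. Recently Jensen, Pilod and Ramos reached part of the linear range.

**Theorem 1.2** [JPR]. *Let $d=k=T=1$ and $\alpha,\beta\in(0,1)$. Let $u$ solve (1.2) with $u(\cdot,0)\in H^1\cap L^2(x^2dx)$, and suppose that $u(\pm j^\alpha,0)=u(\pm j^\beta,1)=0$ for all $j\in\mathbb N$. If*

$$\frac{\alpha}{1-\alpha}+\frac{\beta}{1-\beta}<1, \tag{1.3}$$

*then $u\equiv0$.*

We find the optimal order of density for (1.1). For (1.2) we obtain the whole range $\alpha+\beta<1$, in every dimension. No smallness is assumed.

By a *strong solution* of (1.1) we mean a real solution $u\in C([0,T]:H^1)$ with $u^k\partial_xu\in L^1([0,T]:H^1)$. The Cauchy problem with $H^1$ data is locally well posed in this class (see [KPV1] and (2.8) below), and it contains every real solution in $C([0,T]:H^2)$. Our main results are the following.

**Theorem 1.3.** *Let $u$ be a strong solution of (1.1) such that*

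$$\operatorname{dist}(x,\Lambda_0)=o(x^{-1/2})\ \text{ as }x\to+\infty,\qquad \operatorname{dist}(x,\Lambda_T)=o(|x|^{-1/2})\ \text{ as }x\to-\infty. \tag{1.4}$$

*Then $u\equiv0$. In particular, this holds if $0<\alpha,\beta<2/3$ and $u(j^\alpha,0)=u(-j^\beta,T)=0$ for all large integers $j$.*

In (1.4) one cannot replace $o$ by $O$.

**Theorem 1.4.** *There is $L=L(T)$ with the following property. If $x_1\ge L^2$ and $x_{j+1}-x_j\ge Lx_j^{-1/2}$ for all $j$, then (1.1) has a strong solution $u\not\equiv0$ with $u(x_j,0)=u(-x_j,T)=0$ for all $j\ge2$.*

**Theorem 1.5.** *Let $d\ge1$, and let $p,q>1$ satisfy $1/p+1/q=1$. Let $u\in C([0,T]:\mathcal S(\mathbb R^d))$ be a solution of (1.2) such that*

$$\operatorname{dist}(x,\Lambda_0)=o(|x|^{1-p}),\qquad \operatorname{dist}(x,\Lambda_T)=o(|x|^{1-q})\qquad\text{as }|x|\to\infty. \tag{1.5}$$

*Then $u\equiv0$. In particular, this holds if $\alpha,\beta>0$, $\alpha+\beta<1$, and $u(|j|^{\alpha-1}j,0)=u(|j|^{\beta-1}j,T)=0$ for all $j\in\mathbb Z^d\setminus\{0\}$.*

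For the last assertion, choose $p,q$ with $\alpha p<1$ and $\beta q<1$. It is shown in [JPR, Theorem 1.4] that the solution in Theorem 1.2 belongs to $C([0,1]:\mathcal S(\mathbb R))$ as soon as $\alpha+\beta<1$. Hence we have:

**Corollary 1.6.** *Theorem 1.2 holds with (1.3) replaced by $\alpha+\beta<1$.*

Remarks: (a) Theorem 1.3 contains the case of compact support at two times, which is the question that motivated [KPV2]. The choice of sides in (1.4) reflects the fact that Airy waves travel to the left.

(b) By [KNS], Theorem 1.5 with $O$ in place of $o$ is false already for $d=1$, $\lambda=0$. We do not determine the best constants at the critical order. We also do not treat differences of two solutions.

(c) Theorem 1.3 fails for general smooth nonlinearities of the kind allowed in [KPV2]; see Proposition 5.1. So it cannot follow from an estimate that regards the nonlinearity as an arbitrary smooth potential.

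(d) We show that the zeros force $u$ to be an analytic vector for a symmetry of the linear equation. For (1.1) the symmetry is time translation. For (1.2) we use the rotations and the pseudo-conformal maps that fix both $t=0$ and $t=T$. These operators are of higher order in phase space than $\partial_x$ or the field $x+2it\partial_x$ used in [JPR]. Analyticity with respect to them turns the zeros into decay at exactly the rates required by [EKPV1]–[EKPV3].

(e) Several ingredients are borrowed. Rolle's theorem and the Poincaré inequality between zeros are used as in [RS] and [KNS], and the final appeal to a two-time decay theorem follows [KR] and [JPR]. Proving analyticity by iterating a commuting vector field is classical; see [KO]. That an observability estimate can yield time analyticity for nonlinear equations appears, in a different setting, in [LL].

Section 2 proves Theorem 1.3 from three lemmas about zeros, which are established in Section 3. Theorem 1.5 is proved in Section 4. Section 5 contains the proof of Theorem 1.4 and the example of Remark (c).

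## §2. Proof of Theorem 1.3.

We write $\|\cdot\|$ for the $L^2$ norm in space and $\|\cdot\|_J$ for the norm of $L^2(J)$. We also set $I=[0,T]$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $x_\pm=\max(\pm x,0)$ and $\delta_hf=f(\cdot+h)-f$.

The map $(x,t)\mapsto(-x,T-t)$ preserves (1.1) and exchanges the two conditions in (1.4). So every statement about $t=0$, $x>0$ has a counterpart for $t=T$, $x<0$.

We begin with the lemmas about zeros. The point of (2.2) is that its constant does not depend on $m$.

**Lemma 2.1.** *There is an absolute constant $A\ge1$ such that the following holds. Let $m\ge0$, and let $J'\subset J$ be compact intervals, with $J'$ at distance at least $A(m+1)\ell$ from the endpoints of $J$. If $f\in H^{m+1}(J)$ is real and has a zero in every closed subinterval of $J$ of length $\ell$, then*

$$\|f^{(j)}\|_J+\ell^{1/2}\|f^{(j)}\|_{L^\infty(J)}\le A^{m+1}\ell^{m+1-j}\|f^{(m+1)}\|_J,\qquad 0\le j\le m, \tag{2.1}$$

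$$\|f^{(m)}\|_{J'}\le A\ell\,\|f^{(m+1)}\|_J. \tag{2.2}$$

**Lemma 2.2.** *Let $f\in H^1(\mathbb R)$ be real, with $\operatorname{dist}(x,f^{-1}(0))=o(x^{-1/2})$ as $x\to+\infty$. For every $\epsilon>0$ and all small $|h|$,*

$$\|x_+^{1/2}\delta_hf\|\le\epsilon\sup_{|s|\le|h|}\|\delta_sf'\|+C_{\epsilon,f}|h|.$$

The key lemma transfers Lemma 2.1 to the time derivatives of a nonlinear solution.

**Lemma 2.3.** *There is $\theta=\theta(k)>0$ such that the following holds. Let $u$ be a smooth real solution of (1.1), $f=u(\cdot,0)$, $n\ge1$ and $\ell\le1$. Let $J'\subset J$ be at distance at least $4An\ell$ from the endpoints of $J$. Assume that $f$ has a zero in every closed subinterval of $J$ of length $\ell$, that $|f|+|f'|\le\theta$ on $J$, and that*

$$\ell^{3\nu}\|\partial_x\partial_t^\nu u(0)\|_J\le\theta^\nu,\qquad 1\le\nu<n. \tag{2.3}$$

*Then, with $D=\|\partial_x\partial_t^nu(0)\|_J$,*

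$$\|\partial_t^nu(0)\|_{J'}\le3A\ell D, \tag{2.4}$$

$$\|\partial_t^\nu u(0)\|_J\le3A^{4n}\ell^{3(n-\nu)}D,\qquad0\le\nu\le n. \tag{2.5}$$

In this section we always take $J=[X/2,4X]$, $J'=[X,2X]$ and $\ell=\epsilon X^{-1/2}$. By (1.4), for each $\epsilon\in(0,1)$ the condition on the zeros of $u(\cdot,0)$ holds for all $X\ge X(\epsilon)$.

Next we fix the function spaces. Let $\mathcal L=\partial_t+\partial_x^3$ and $U(t)=e^{-t\partial_x^3}$. Let $\mathcal H$ be the real Hilbert space with norm $\|f\|_{\mathcal H}^2=\|\langle x\rangle^{1/2}f\|^2+\|f'\|^2$. We shall use Kato's identity [K],

$$\frac d{dt}\int v^2\varphi+3\int(\partial_xv)^2\varphi'=\int v^2\varphi'''+2\int\varphi\,v\,\mathcal Lv,\qquad\varphi=\varphi(x). \tag{2.6}$$

With $\varphi=\langle x\rangle$ it shows that $U(t)$ is a strongly continuous group on $\mathcal H$. Let $Y$ be the space of those $v\in C(I:\mathcal H)$ for which

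$$\|v\|_Y=\sup_I\|v(t)\|_{\mathcal H}+\|\mathcal Lv\|_{L^1(I:\mathcal H)}<\infty .$$

By Duhamel's formula, $C^1(I:\mathcal S)$ is dense in $Y$. Hence translations in $x$ act continuously on $Y$, and (2.6) holds for $v\in Y$ when $\varphi'$, $\varphi''$, $\varphi'''$ are bounded. If $\varphi$ is bounded as well, the same argument gives (2.6) for strong solutions.

The smoothing, maximal function and Strichartz estimates of [KPV1], together with Duhamel's formula, give on $\mathbb R\times I$

$$\|\partial_x^2v\|_{L^\infty_xL^2_t}+\|v\|_{L^2_xL^\infty_t}+\|\partial_xv\|_{L^4_tL^\infty_x}\le C\big(\|v(0)\|_{H^1}+\|\mathcal Lv\|_{L^1(I:H^1)}\big). \tag{2.7}$$

It follows that

$$\|\partial_x(v_0\cdots v_k)\|_{L^2(I:\mathcal H)}\le C\|v_0\|_Y\cdots\|v_k\|_Y. \tag{2.8}$$

Indeed, the terms $v_1\partial_x^2v_0$ are bounded by the first two norms in (2.7). The terms $\partial_xv_1\partial_xv_0$ and $\langle x\rangle^{1/2}v_1\partial_xv_0$ are bounded by the third norm and the norm of $L^\infty_tL^2_x$. The remaining factors go in $L^\infty$. The same estimate holds with $H^1$ in place of $\mathcal H$.

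From now on $u$ is as in Theorem 1.3, $V=\mu u^k$, and constants may depend on $u$.

**Lemma 2.4.** *If $u\in C(I:H^m)$ with $m\ge1$, then $\sup_I\|\langle x\rangle^{m/2}u(t)\|<\infty$. Moreover $u\in Y$.*

*Proof.* Summing (2.1) over dyadic $X$ gives $x_+^{m/2}u(0)\in L^2$. Put

$$\varphi_\pm=(\langle x\rangle\pm x)/2,\qquad\psi=(1+\varphi_+)^m,\qquad\psi_n=\psi/(1+\psi/n).$$

Then $\psi_n$ is bounded, and $0\le\psi_n'\le C\psi_n$, $|\psi_n'''|\le C\psi_n$ uniformly in $n$. Since $\int\psi_nu\,\mathcal Lu=\frac{\mu}{k+2}\int\psi_n'u^{k+2}$, (2.6) gives

$$\frac d{dt}\int u^2\psi_n\le C\int u^2\psi_n .$$

Letting $n\to\infty$ we bound $\|x_+^{m/2}u(t)\|$ on $I$. The bound for $x<0$ is symmetric. The case $m=1$ and the last norm in (2.7) show that $\mathcal Lu\in L^1(I:\mathcal H)$, so $u\in Y$. ∎

The next estimate controls a solution of the linearized equation by its tails at the two times.

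**Lemma 2.5.** *If $v\in Y$ and $g=\mathcal Lv+\partial_x(Vv)$, then*

$$\|v\|_Y\le C\big(\|x_+^{1/2}v(0)\|+\|x_-^{1/2}v(T)\|+\|g\|_{L^1(I:\mathcal H)}+\|v\|_{L^\infty_tL^2_x}\big). \tag{2.9}$$

*Proof.* On a subinterval $I'\subset I$, (2.8) bounds the $L^1(I':\mathcal H)$ norm of $\partial_x(Vv)$ by $C|I'|^{1/2}\|v\|_{Y(I')}$. Iterating over short intervals we get, for every $t_0\in I$,

$$\|v\|_Y\le C\big(\|v(t_0)\|_{\mathcal H}+\|g\|_{L^1(I:\mathcal H)}\big). \tag{2.10}$$

We apply (2.6) with $\varphi=x$, $\varphi_+$ and $\varphi_-$. Its right hand side equals

$$\int v^2(\varphi'''+V\varphi'-\varphi\,\partial_xV)+2\int\varphi vg .$$

By (2.7) and density, the norm of $\partial_xV$ in $L^1(I:L^\infty(|x|>r))$ tends to $0$ as $r\to\infty$. So for every $\delta>0$ the integral over $I$ of the modulus of this right hand side is at most

$$\mathcal E=\delta\|v\|_Y^2+C_\delta\big(\|v\|^2_{L^\infty_tL^2_x}+\|g\|^2_{L^1(I:\mathcal H)}\big).$$

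Let $\mathcal B=\int\varphi_+v(0)^2+\int\varphi_-v(T)^2$. The choice $\varphi=x$ gives $3\int_I\|\partial_xv\|^2dt\le\mathcal B+\mathcal E$. The choice $\varphi_+$ on $[0,t]$ and the choice $\varphi_-$ on $[t,T]$ give $\int\langle x\rangle v(t)^2\le\mathcal B+2\mathcal E$ for all $t$. Hence $\|v(t_0)\|^2_{\mathcal H}\le C(\mathcal B+\mathcal E)$ for some $t_0$. Insert this in (2.10) and take $\delta$ small. ∎

**Lemma 2.6.** *For every $n\ge 0$, $\partial_x^nu\in Y$ and $\partial_t^nu\in Y$.*

*Proof.* Suppose that $\partial_x^ju\in Y$ for $j\le n$. Let $w=\partial_x^nu$, $v=\delta_hw$ and $g=\mathcal Lv+\partial_x(Vv)$.

If $n=0$, (2.8) gives $\|g\|_{L^2(I:\mathcal H)}\le C\|v\|_Y^2$, and $\|v\|_Y\to0$ as $h\to0$. If $n\ge1$, then $g$ is a sum of terms as in (2.8), each containing a factor $\delta_h\partial_x^ju$ with $j<n$. So in that case $\|g\|_{L^2(I:\mathcal H)}\le C|h|$. In both cases $\|v\|_{L^\infty_tL^2_x}\le C|h|$.

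By Rolle's theorem the zeros of $w(0)$ and $w(T)$ again satisfy (1.4). Put $\omega(h)=\sup_{|s|\le|h|}\|\delta_sw\|_Y$. Lemmas 2.2 and 2.5 give

$$\omega(h)\le\tfrac12\omega(h)+C|h|\qquad\text{for small }|h|.$$

Thus $v(0)/h$ is bounded in $\mathcal H$ and, by (2.8), $\mathcal Lv/h$ is bounded in $L^2(I:\mathcal H)$. Taking weak limits we find that $\partial_xw\in Y$.

The statement about $\partial_t^nu$ follows from the equation, since $\mathcal H$ is an algebra. ∎

We shall use Cauchy's method of majorants. Here $[z^n]$ denotes the coefficient of $z^n$. For $M\ge1$ put

$$G(z,\zeta)=M(1+\zeta)^{2k+1}\Big(\frac z{1-Mz}+\zeta^2\Big). \tag{2.11}$$

**Lemma 2.7.** *There is $R_0=R_0(M,k)$ such that the following holds. Let $\kappa\ge1$ and $\mathcal A(z)=\sum_{j\ge1}a_jz^j$ with $a_j\ge0$. If $a_j\le[z^j]\,G(\kappa z,\mathcal A(z))$ for $1\le j\le n$, then $a_j\le(\kappa R_0)^j$ for $1\le j\le n$.*

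*Proof.* Since $G$ and $\partial_\zeta G$ vanish at the origin, the equation $\zeta=G(z,\zeta)$ has a solution $\zeta(z)=\sum_{j\ge1}\zeta_jz^j$ that is analytic near $0$. The coefficient $[z^j]G(\kappa z,\mathcal A)$ depends only on $a_1,\dots,a_{j-1}$, and is nondecreasing in each of them. By induction $a_j\le\kappa^j\zeta_j$. ∎

**Lemma 2.8.** *Let $u_n=\partial_t^nu/n!$ and $a_n=\|u_n\|_Y$. There is $R\geq1$ such that $a_n\le R^n$ for all $n\ge1$.*

*Proof.* Let $\mathcal A=\sum_{j\ge1}a_jz^j$. Differentiating (1.1) we obtain

$$\mathcal Lu_n=-\frac\mu{k+1}\,\partial_x\sum_{n_0+\dots+n_k=n}u_{n_0}\cdots u_{n_k}. \tag{2.12}$$

The terms in which some $n_i$ equals $n$ add up to $-\partial_x(Vu_n)$. In the others at least two indices are positive. So by (2.8),

$$\|\mathcal Lu_n+\partial_x(Vu_n)\|_{L^1(I:\mathcal H)}\le C\,[z^n]\,\mathcal A^2(1+\mathcal A)^{k+1}.$$

Since $nu_n=\partial_tu_{n-1}$, (2.12) for $n-1$ also gives

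$$n\|u_n\|_{L^\infty_tH^{-2}}\le C\,[z^{n-1}](1+\mathcal A)^{k+1}.$$

Let $\kappa\ge1$ and $X_n=(\kappa n)^{2/3}$. By interpolation, for every $\delta>0$,

$$X_n^{1/2}\|u_n(t)\|\le\|u_n(t)\|_{H^1}^{2/3}\big(\kappa n\|u_n(t)\|_{H^{-2}}\big)^{1/3}\le\delta a_n+C_\delta\,\kappa n\|u_n(t)\|_{H^{-2}} .$$

Insert these three bounds in (2.9). We obtain constants $\epsilon_0>0$ and $M$, *independent of $n$ and $\kappa$*, such that the inequality

$$\|x^{1/2}u_n(0)\|_{(X_n,\infty)}+\||x|^{1/2}u_n(T)\|_{(-\infty,-X_n)}\le\epsilon_0a_n \tag{2.13}$$

implies $a_n\le[z^n]G(\kappa z,\mathcal A)$.

Let $R_0$ be given by Lemma 2.7 for this $M$. Fix $\epsilon\le1/(8A)$ with $\epsilon^3R_0\le\theta$ and with $\epsilon/\epsilon_0$ small. Then fix $\kappa$ so large that $\kappa^{2/3}\ge X(\epsilon)$, that $|u|+|\partial_xu|\le\theta$ for $t=0$, $x\ge\kappa^{2/3}/2$, and that the symmetric conditions hold at $t=T$.

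We prove (2.13) by induction on $n$. If it holds for the smaller indices, Lemma 2.7 gives $a_\nu\le(\kappa R_0)^\nu$ for $1\le\nu<n$. Let $X\ge X_n$ and $\ell=\epsilon X^{-1/2}$. Then $4An\ell\le X/2$, and for $1\le\nu<n$

$$\ell^{3\nu}\|\partial_x\partial_t^\nu u(0)\|\le(\ell^3n\kappa R_0)^\nu\le(\epsilon^3R_0)^\nu\le\theta^\nu .$$

Therefore Lemma 2.3 applies, and (2.4) gives

$$X^{1/2}\|u_n(0)\|_{[X,2X]}\le3A\epsilon\,\|\partial_xu_n(0)\|_{[X/2,4X]}.$$

Sum the squares over $X=2^iX_n$, $i\ge0$, and argue symmetrically at $t=T$. The left hand side of (2.13) is then at most $C\epsilon a_n$ with an absolute constant $C$. This proves (2.13) for all $n$, and the lemma follows with $R=\max(1,\kappa R_0)$. ∎

Finally we need the following special case of [EKPV1, Theorem 1.3].

**Theorem 2.9** [EKPV1]. *Let $w\in C([0,1]:H^2\cap L^2(x^2dx))$ solve $\partial_tw+\partial_x^3w+a\,\partial_xw=0$, where $|a(x,t)|\le C\langle x\rangle^{-1}$. If $w$ and $\partial_xw$ belong to $L^2(e^{Lx_+^{3/2}}dx)$ at $t=0$ and $t=1$ for every $L>0$, then $w\equiv0$.*

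*Proof of Theorem 1.3.* Let $t_0=\min\{T,(4A^4R)^{-1}\}$ and $L\geq1$. Choose $\epsilon$ so small that $16AL\epsilon\le1$ and

$$\eta:=2LR\epsilon^3\le\min\{\theta,(4A^4)^{-1}\}.$$

For large $X$ put $n=\lceil LX^{3/2}\rceil$ and $\ell=\epsilon X^{-1/2}$. Then $4An\ell\le X/2$ and $\ell^3nR\le\eta$, so (2.3) holds by Lemma 2.8. From (2.5),

$$\|u_\nu(0)\|_J\le3A^{4n}\ell^{3(n-\nu)}\frac{n!}{\nu!}R^n\le3A^{4n}\eta^{n-\nu}R^\nu,\qquad0\le\nu\le n.$$

For $0\le t\le t_0$, Taylor's formula now yields

$$\|u(t)\|_{[X/2,4X]}\le\sum_{\nu<n}\|u_\nu(0)\|_J\,t^\nu+(Rt)^n\le(3n+1)4^{-n}\le Ce^{-LX^{3/2}}.$$

Here $L$ is arbitrary and $t_0$ does not depend on it. Interpolating with the $H^2$ bound, we see that $u(t)$ and $\partial_xu(t)$ belong to $L^2(e^{Lx_+^{3/2}}dx)$ for all $L$ and all $t\le t_0$.

By Lemmas 2.4 and 2.6, $\langle x\rangle^2u\in L^\infty(I:L^2)$. Hence $u\in C(I:L^2(x^2dx))$ and $|u|\le C\langle x\rangle^{-1}$. After rescaling, Theorem 2.9 with $a=V$ gives $u=0$ for $t\le t_0$. Conservation of the $L^2$ norm completes the proof. ∎

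## §3. Proof of Lemmas 2.1–2.3.

STEP 1: *Proof of (2.1).*

Let $K\subset J$ be an interval of length $2(m+1)\ell$. It contains $m+1$ distinct zeros of $f$, so by Rolle's theorem it contains $m+1-j$ distinct zeros of $f^{(j)}$. In particular $\sup_K|f^{(m)}|\le|K|^{1/2}\|f^{(m+1)}\|_K$. The remainder formula for Lagrange interpolation at $m-j$ zeros of $f^{(j)}$ gives

$$\sup_K|f^{(j)}|\le\frac{|K|^{m-j}}{(m-j)!}\sup_K|f^{(m)}|\le e^{2(m+1)}\ell^{m-j}|K|^{1/2}\|f^{(m+1)}\|_K .$$

Cover $J$ by such intervals, with overlap at most two. This proves (2.1) with some absolute constant $A_1$ in place of $A$.

STEP 2: *Proof of (2.2).*

For each $m\geq0$ there is a function $\phi_m\ge0$, supported in $|x|\le2(m+1)$, such that

$$\int\phi_m=1,\qquad\int|x|\phi_m\le C,\qquad\|\phi_m^{(j)}\|_{L^1}\le C3^j\quad(0\le j\le m), \tag{3.1}$$

with $C$ independent of $m$. To construct it, fix a nonzero Schwartz function $\psi\ge0$ whose Fourier transform is supported in $[-1,1]$. Bernstein's inequality gives $\|\psi^{(j)}\|_{L^1}\le\|\psi\|_{L^1}$. Let $\chi$ be the convolution of $\mathbf 1_{[-m-1,m+1]}$ with $m+1$ copies of $\mathbf 1_{[-1/2,1/2]}$. Then $\chi=1$ on $[-1/2,1/2]$, and $|\chi^{(j)}|\le2^j$ for $j\le m+1$. Take $\phi_m=\chi\psi/\int\chi\psi$.

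Let $r=3A_1\ell$ and $\phi=r^{-1}\phi_m(\cdot/r)$. If $A\ge6A_1$, then $J'+\operatorname{supp}\phi\subset J$, and

$$\|f^{(m)}-\phi*f^{(m)}\|_{J'}\le Cr\|f^{(m+1)}\|_J .$$

On the other hand, by (3.1) and Step 1,

$$\|\phi*f^{(m)}\|_{J'}=\|\phi^{(m)}*f\|_{J'}\le C(3/r)^m(A_1\ell)^{m+1}\|f^{(m+1)}\|_J=CA_1\ell\,\|f^{(m+1)}\|_J .$$

This proves (2.2), and so Lemma 2.1.

STEP 3: *Proof of Lemma 2.2.*

Let $\Omega=\sup_{|s|\le|h|}\|\delta_sf'\|$. Write $f=f_1+f_2$ with $f_2=h^{-1}\int_0^hf(\cdot+s)\,ds$. Then $\|f_1'\|\le\Omega$ and $\|f_2''\|\le\Omega/|h|$.

We may assume $\epsilon<1$. Choose zeros $4\le z_1<z_2<\cdots$ of $f$ such that the interval $K_i=[z_i,z_{i+1}]$ has length $\ell_i\in[\epsilon z_i^{-1/2},2\epsilon z_i^{-1/2}]$. Since $f'$ has mean zero on $K_i$, Poincaré's inequality gives

$$\|f\|_{K_i}\le\ell_i\|f'\|_{K_i},\qquad\|f'\|_{K_i}\le\|f_1'\|_{K_i}+\ell_i\|f_2''\|_{K_i}.$$

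For $x\le(\epsilon/h)^2$ we write $\delta_hf(x)=\int_0^hf'(x+s)\,ds$. The intervals $K_i$ involved have $|h|\le C\ell_i$. For larger $x$ we use $|\delta_hf(x)|\le|f(x)|+|f(x+h)|$, and the intervals involved have $\ell_i\le C|h|$. Consequently, for small $|h|$,

$$\begin{aligned}\|x_+^{1/2}\delta_hf\|^2&\le Cz_1h^2\|f'\|^2+C\sum_iz_i\min(|h|,\ell_i)^2\|f'\|_{K_i}^2\\&\le Cz_1h^2\|f'\|^2+C\epsilon^2\big(\|f_1'\|^2+h^2\|f_2''\|^2\big).\end{aligned}$$

The last term is at most $C\epsilon^2\Omega^2$ with $C$ absolute, which proves the lemma.

STEP 4: *The time derivatives as polynomials in the space derivatives.*

For $i\in\{0,1\}$ and $\nu\ge0$ we claim that

$$\partial_x^i\partial_t^\nu u=(-1)^\nu\partial_x^{3\nu+i}u+\sum_{r=1}^\nu P_r . \tag{3.2}$$

Here $P_r$ is a linear combination of products of $1+rk$ space derivatives of $u$, of total order $3\nu+i-2r$. The moduli of its coefficients add up to at most $B_0^{\nu r}$, where $B_0=2(k+1)^5$.

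Indeed, each application of $\partial_t$ selects a factor $\partial_x^\alpha u$ with $\alpha\le3\nu$. It replaces this factor either by $-\partial_x^{\alpha+3}u$ or by $-\frac\mu{k+1}\partial_x^{\alpha+1}(u^{k+1})$. In the second case the moduli of the coefficients add up to $(k+1)^\alpha$. Let $P_r$ collect the terms in which the second case occurs $r$ times. Its coefficient sum is at most

$$\binom\nu r(1+rk)^{\nu+1}(k+1)^{3\nu r}\le B_0^{\nu r},$$

because $1+rk\le(k+1)^r$.

STEP 5: *Proof of Lemma 2.3.*

Put $\theta_0=(8A^4B_0)^{-1}$ and $\theta=(\theta_0/2A^3)^2$. We show by induction on $n$ that the hypotheses imply both

$$|f^{(j)}|\le\theta_0^n\ell^{-j}\quad\text{on }J,\qquad0\le j\le(3n-1)/2, \tag{3.3}$$

and

$$\|f^{(3n+1)}\|_J\le2\|\partial_x\partial_t^nu(0)\|_J . \tag{3.4}$$

For $n=1$, (3.3) follows from $|f|+|f'|\le\theta$. If $n\ge2$, then (3.4) for $n-1$ and (2.3) give $\|f^{(3n-2)}\|_J\le2\theta^{n-1}\ell^{-3(n-1)}$. By (2.1) with $m=3n-3$,

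$$|f^{(j)}|\le2A^{3n}\theta^{n-1}\ell^{-j}\le\theta_0^n\ell^{-j},\qquad j\le3n-3 .$$

This range contains all integers $j\le(3n-1)/2$, so (3.3) holds.

Now let $\nu\le n$ in (3.2). In each product, bound a factor of highest order in $L^2(J)$ by (2.1) with $m=3n$. There are at least $r$ other factors, all of order at most $(3n-1)/2$, and we bound them by (3.3). Since $\ell\le1$ and $\sum_{r\ge1}A^{4n}(B_0\theta_0)^{nr}\le1/2$, we obtain

$$\big\|\partial_x^i\partial_t^\nu u(0)-(-1)^\nu f^{(3\nu+i)}\big\|_J\le\tfrac12\,\ell^{3(n-\nu)+1-i}\,\|f^{(3n+1)}\|_J . \tag{3.5}$$

The case $\nu=n$, $i=1$ gives (3.4) and closes the induction.

Finally take $i=0$ in (3.5) and use (3.4). Together with (2.2) this gives (2.4), and together with (2.1) it gives (2.5), in both cases with $m=3n$. ∎

## §4. Proof of Theorem 1.5.

By scaling we may assume that $T=1/2$. In this section $I=[0,1/2]$ and

$$\mathcal L=\partial_t-i\Delta,\qquad U(t)=e^{it\Delta},\qquad N(u)=i\lambda|u|^{2k}u .$$

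We write $N'(u)$ for the real linear derivative of $N$. The Fourier transform is unitary, and $P=pd$, $Q=qd$. By the equation, $u\in C^\infty(I:\mathcal S)$.

STEP 1: *A two-time estimate.*

Put $\|f\|_{r,s}=\|\langle x\rangle^rU(s)f\|$ and

$$[v]=\sup_{t\in I}\big(\|v(t)\|_{P,-t}+\|v(t)\|_{Q,T-t}\big).$$

The explicit formula for $U(s)$ gives, for $s\neq0$,

$$\||x|^rU(s)f\|=|2s|^r\,\big\||\nabla|^r(e^{i|x|^2/4s}f)\big\| . \tag{4.1}$$

Let $\Pi=\gamma_0\bar \gamma_1\gamma_2\cdots\bar \gamma_{2k-1}\gamma_{2k}$. Multiplying every $\gamma_j$ by $e^{i|x|^2/4s}$ multiplies $\Pi$ by the same factor. So (4.1) and the fractional Leibniz rule [KP] give, uniformly in $s$,

$$\|\Pi\|_{r,s}\le C_r\sum_j\|\gamma_j\|_{r,s}\prod_{l\ne j}\|\gamma_l\|_{L^\infty}. \tag{4.2}$$

One of $t$ and $T-t$ is at least $1/4$, and $P,Q>d/2$. Hence (4.1) and the Gagliardo-Nirenberg inequality give, for every $\delta>0$,

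$$\|v\|_{L^\infty}\le\delta[v]+C_\delta\|v\|_{L^\infty_tL^2_x}. \tag{4.3}$$

In particular $[\Pi]\le C\prod_j[\gamma_j]$ for functions $\gamma_j$ of $(x,t)$.

Let $v\in C^1(I:\mathcal S)$ and $g=\mathcal Lv-N'(u)v$. We claim that

$$[v]\le C\big(\|\langle x\rangle^Pv(0)\|+\|\langle x\rangle^Qv(T)\|+[g]\big). \tag{4.4}$$

The $L^2$ energy estimate gives $\|v\|_{L^\infty_tL^2_x}\le C(\|v(0)\|+[g])$. By (4.2), each of the functions $y(t)=\|v(t)\|_{P,-t}$ and $y(t)=\|v(t)\|_{Q,T-t}$ satisfies

$$|y'|\le Cy+C\|v\|_{L^\infty}+[g].$$

Apply Gronwall's lemma to the first function forward from $0$, and to the second backward from $T$. Then (4.3) yields (4.4).

We also record a bound at the two times. Put $v_0=e^{i|x|^2/2}v(0)$ and $v_1=e^{-i|x|^2/2}v(T)$. Then $|\hat v_0|=|U(T)v(0)|$, and $|\hat v_1(-\xi)|=|U(-T)v(T)(\xi)|$. The interpolation inequality of [NP, Lemma 4] states that

$$\big\|\langle\nabla\rangle^{\vartheta Q}(\langle x\rangle^{(1-\vartheta)P}f)\big\|\le C\|\langle x\rangle^Pf\|^{1-\vartheta}\|\langle\nabla\rangle^Qf\|^\vartheta,\qquad0<\vartheta<1 .$$

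Take $\vartheta=1/Q$ and note that $P/Q=p-1$. We get

$$\|\langle x\rangle^Pv_0\|+\|\langle x\rangle^{P-p+1}\nabla v_0\|\le C[v]. \tag{4.5}$$

The same bound holds for $v_1$, with $Q,q$ in place of $P,p$.

STEP 2: *The symmetries.*

For $h\in\mathbb R$ let $m=e^{-h}+4t\sinh h$, which is positive on $I$. Define

$$u^h(x,t)=m^{-d/2}\exp\Big(\frac{i|x|^2\sinh h}{m}\Big)\,u\Big(\frac xm,\frac{e^ht}m\Big).$$

The map $t\mapsto e^ht/m$ sends $I$ onto itself and fixes its endpoints. This is a pseudo-conformal transformation, so $\mathcal Lu^h=m^{-2}(\mathcal Lu)^h$. Therefore

$$\mathcal Lu^h=m^{dk-2}N(u^h). \tag{4.6}$$

Put $f_0=e^{i|x|^2/2}u(0)$ and $f_1=e^{-i|x|^2/2}u(T)$. These functions vanish on $\Lambda_0$ and $\Lambda_T$ respectively. At the two times the transformation reduces to a dilation:

$$e^{i|x|^2/2}u^h(x,0)=e^{dh/2}f_0(e^hx),\qquad e^{-i|x|^2/2}u^h(x,T)=e^{-dh/2}f_1(e^{-h}x). \tag{4.7}$$

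Let $Z_0=x\cdot\nabla+d/2$ and $Z_{jl}=x_j\partial_l-x_l\partial_j$. For a word $w$ of length $|w|$ in these indices, let $Z^w$ be the corresponding product. Define $u_w$ by applying the same word to $u^h$, with $\partial_h$ in place of $Z_0$, and then setting $h=0$. Since $Z_0$ commutes with the $Z_{jl}$, (4.7) gives

$$e^{i|x|^2/2}u_w(0)=Z^wf_0,\qquad e^{-i|x|^2/2}u_w(T)=\pm Z^wf_1 . \tag{4.8}$$

Set $a_n=\max_{|w|=n}[u_w]/n!$ and $\mathcal A=\sum_{n\ge1}a_nz^n$.

The operators $\partial_h$ and $Z_{jl}$ are real derivations that commute with $\mathcal L$. Apply a word of length $n\ge1$ to (4.6), and distribute its letters among the factors on the right. The terms in which all letters fall on a single factor $u^h$ or $\overline{u^h}$ add up to $N'(u)u_w$. Also $|\partial_h^j(m^{dk-2})|\le C^jj!$ at $h=0$, uniformly on $I$. The product estimate of Step 1 therefore gives

$$[\mathcal Lu_w-N'(u)u_w]\le n!\,[z^n]\,G(z,\mathcal A), \tag{4.9}$$

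where $G$ is as in (2.11) and $M$ depends only on $u$.

STEP 3: *Zeros in a shell.*

Let $S=\{1/2\le|x|\le4\}$, $S''=\{3/4\le|x|\le3\}$ and $S'=\{1\le|x|\le2\}$.

**Lemma 4.1.** *There is $B=B(d)$ such that the following holds. Let $n\ge d$, $\rho\ge1$ and $B\rho n\ell\le1$. Let $f\in C^\infty(\mathbb R^d)$ have a zero within distance $\ell$ of every point of $S$, and put $\sigma=\sum_{|w|\le n}\|Z^wf\|_S/|w|!$. Then*

$$\|f\|_{S''}\le(Bn\ell)^n\sigma, \tag{4.10}$$

*and for $|w|=n$,*

$$\|Z^wf\|_{S'}\le B\rho\ell\,\|\nabla Z^wf\|_S+n!\,(B/\rho)^n\sigma . \tag{4.11}$$

*Proof.* Constants here depend only on $d$. We have $|x|^2\partial_l=x_l(Z_0-d/2)+\sum_jx_jZ_{jl}$. So each $\partial_l$ is a combination of $1$ and the $Z$'s, with coefficients holomorphic in a fixed complex neighbourhood of $S$.

Expand a product of at most $n$ such operators. Each factor either lengthens the word or acts on the coefficient. In the latter case it costs at most $Cn$, by Cauchy's inequality on a neighbourhood shrunk by $c/n$. Hence, on $S$,

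$$|\partial^\alpha f|\le C^n\sum_{|w|\le|\alpha|}n^{|\alpha|-|w|}|Z^wf|,\qquad|\alpha|\le n. \tag{4.12}$$

In the same way, the transpose of $Z^w$ with $|w|=n$ satisfies on $S$

$$|(Z^w)^t\psi|\le C^n\sum_{|\alpha|\le n}n^{n-|\alpha|}|\partial^\alpha\psi| . \tag{4.13}$$

Take $\chi\in C_0^\infty$ supported in $S$, equal to $1$ on $S''$, with $|\partial^\alpha\chi|\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$ (see [H, Theorem 1.4.2]). The function $F=\chi f$ has a zero within distance $\ell$ of every point of $\mathbb R^d$.

On a unit cube, a function in $H^d$ differs in the supremum norm from some polynomial of degree less than $d$ by at most $C$ times the $L^2$ norm of its derivatives of order $d$. Such a polynomial is controlled by its values on any sufficiently fine net. Apply this, after scaling, to $F$ on cubes of side $C\ell$ and sum over the cubes. We get

$$\|F\|\le C\ell^d\,\||\xi|^d\hat F\|\le C\ell^d\,\|F\|^{1-d/n}\,\||\xi|^n\hat F\|^{d/n}.$$

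Thus $\|F\|\le(C\ell)^n\||\xi|^n\hat F\|$. By Leibniz's rule and (4.12), $\||\xi|^n\hat F\|\le(Cn)^n\sigma$. This proves (4.10), with a constant $B_1$ in place of $B$.

Next let $r=\rho\ell$ and $\phi(x)=r^{-d}\prod_j\phi_n(x_j/r)$, with $\phi_n$ as in (3.1). If $B$ is large, $\phi$ is supported in $|x|\le1/4$. Then

$$\|Z^wf-\phi*Z^wf\|_{S'}\le Cr\|\nabla Z^wf\|_S .$$

In $\phi*Z^wf$ we move $Z^w$ onto $\phi$. Using (4.13), (3.1) and $n\le1/r$, we find

$$\|\phi*Z^wf\|_{S'}\le(C/r)^n\|f\|_{S''}\le(CB_1n/\rho)^n\sigma .$$

Since $n^n\le e^nn!$, (4.11) follows. ∎

STEP 4: *There is $R$ such that $a_n\le R^n$ for all $n\ge1$.*

We use three parameters $\rho\ge1$, $\epsilon\le1/(B\rho)$ and $\kappa\ge1$, to be chosen in this order. The constants $C$ below do not depend on them or on $n$. Let $|w|=n\ge d$ and $X_n=(\kappa n)^{1/p}$.

On $|x|\le X_n$ we have $\langle x\rangle^p\le C\kappa n$. Write $Z^w=ZZ^{w'}$ with $|w'|=n-1$. By (4.5) and (4.8) for $u_{w'}$,

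$$\|\langle x\rangle^PZ^wf_0\|_{\{|x|\le X_n\}}\le C\kappa n\,\|\langle x\rangle^{P-p}ZZ^{w'}f_0\|\le C\kappa\,n!\,a_{n-1}. \tag{4.14}$$

Now let $X\ge X_n$. If $\kappa$ is large in terms of $\epsilon$, then by (1.5) Lemma 4.1 applies to $f_0(X\cdot)$ with $\ell=\epsilon X^{-p}$. The operators $Z$ commute with dilations, and there are at most $C^j$ words of length $j$. Multiply (4.11) by $X^P$, sum the squares over $X=2^iX_n$, and use (4.5). This gives

$$\|\langle x\rangle^PZ^wf_0\|_{\{|x|>X_n\}}\le n!\Big(C\rho\epsilon\,a_n+(C/\rho)^n\sum_{j\le n}a_j\Big). \tag{4.15}$$

The same two estimates hold for $f_1$, with $Q,q$ in place of $P,p$.

Insert (4.9), (4.14) and (4.15) in (4.4) for $v=u_w$, and take the maximum over $w$. If $\rho$ is large and $\rho\epsilon$ is small, the terms containing $a_n$ are absorbed by the left hand side. We are left with

$$a_n\le C\kappa\sum_{j<n}a_j+C\,[z^n]G(z,\mathcal A),\qquad n\ge d .$$

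Since $\kappa$ is now fixed, the right hand side is at most $[z^n]G(z,\mathcal A)$ for a larger value of $M$. Increasing $M$ again, we also have $a_n\le M^n\le[z^n]G(z,\mathcal A)$ for $1\le n<d$. Lemma 2.7 proves the claim.

STEP 5: *Conclusion.*

Let $L\ge1$ and $\epsilon>0$. For large $X$, apply (4.10) to $f_0(X\cdot)$ with $n=\lceil LX^p\rceil$, $\ell=\epsilon X^{-p}$ and $\rho=1$. If $\epsilon$ is small in terms of $L$, Step 4 gives

$$\|f_0\|_{\{X\le|x|\le2X\}}\le C(CRL\epsilon)^n\le Ce^{-LX^p}.$$

Thus $e^{L|x|^p}u(0)\in L^2$ for every $L$. In the same way $e^{L|x|^q}u(T)\in L^2$ for every $L$. After rescaling time, the next theorem applies with $V=\lambda|u|^{2k}$ and gives $u\equiv0$. ∎

**Theorem 4.2** [EKPV2], [EKPV3]. *Let $v\in C([0,1]:L^2(\mathbb R^d))$ solve $\partial_tv=i(\Delta v+Vv)$, where $V$ is bounded and $\int_0^1\sup_{|x|>r}|V|\,dt\to0$ as $r\to\infty$. Let $p,q>1$ with $1/p+1/q=1$. If $e^{L|x|^p}v(0)$ and $e^{L|x|^q}v(1)$ belong to $L^2$ for every $L>0$, then $v\equiv0$.*

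The case $p=2$ is contained in [EKPV2], and the case $p<2$ in [EKPV3]. The case $p>2$ follows by reversing time.

## §5. Further Results.

We return to the notation of Section 2.

*Proof of Theorem 1.4.* Let $L\ge2$. Define the sampling maps $S^\pm f=\big(x_j^{1/4}f(\pm x_j)\big)_{j\ge1}$. Sobolev's inequality on the disjoint intervals $[x_j,x_j+x_j^{-1/2}]$ and on their reflections gives

$$\|S^\pm f\|_{\ell^2}\le C\big(\|x_\pm^{1/2}f\|+\|f'\|\big). \tag{5.1}$$

Fix a real $\phi\in C_0^\infty((-1,1))$ with $\phi(0)=1$, and put $r_j=Lx_j^{-1/2}/2\le1/2$. For $c\in\ell^2$ define

$$E^\pm c\,(x)=\sum_jc_j\,x_j^{-1/4}\,\phi\Big(\frac{\pm x-x_j}{r_j}\Big).$$

The terms have disjoint supports. So $E^\pm:\ell^2\to\mathcal H$ is bounded and $S^\pm E^\pm$ is the identity. Since $x_j\ge L^2$, we also have

$$\|E^\pm c\|_{H^1}\le CL^{-1/2}\|c\|_{\ell^2}.$$

Use (2.6) for $v=U(t)E^+c$, with a weight $\varphi\ge x_-$ that has bounded derivatives and vanishes for $x\ge1$. Since $E^+c$ is supported in $x\geq1$, we get $\|x_-^{1/2}U(T)E^+c\|\le C\|E^+c\|_{H^1}$. By (5.1) and symmetry, the operator

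$$K=S^-U(T)E^+=S^+U(-T)E^-$$

has norm at most $CL^{-1/2}$ on $\ell^2$. Fix $L$ so that $\|K\|\le1/2$.

The free solution $v=U(t)E^+c+U(t-T)E^-c'$ satisfies

$$\big(S^+v(0),\,S^-v(T)\big)=(c+Kc',\,Kc+c'),$$

and the right hand side is an invertible operator on $\ell^2\times\ell^2$. By (2.8) and (5.1), the map

$$\Psi(u)=\big(\mathcal Lu+\mu u^k\partial_xu,\ S^+u(0),\ S^-u(T)\big)$$

is a continuous polynomial map from $Y$ to $L^1(I:\mathcal H)\times\ell^2\times\ell^2$. By Duhamel's formula and what we have just shown, $\Psi'(0)$ has a bounded right inverse. The inverse function theorem then shows that the range of $\Psi$ contains a neighbourhood of the origin.

For small $\delta\neq0$, take $u\in Y$ with $\Psi(u)=(0,(\delta,0,0,\dots),0)$. This is the required solution. ∎

Our last result justifies Remark (c).

**Proposition 5.1.** *There are a real $a\in C^\infty(\mathbb R\times I)$, supported in $|x|\le1$, and a nonzero real solution $w\in C^\infty(I:\mathcal S)$ of*

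$$\partial_tw+\partial_x^3w+a(x,t)\,w^2=0,$$

*such that $w(\cdot,0)$ vanishes on a right half-line and $w(\cdot,T)$ vanishes on a left half-line.*

*Proof.* Take a real $\phi\in C_0^\infty(\mathbb R)$ with $\phi(0)=1$. For large $r$, the free solution $w^+=U(t)[\phi(\cdot/r)]$ is positive on $[-1,1]\times I$. So is the free solution $w^-(x,t)=w^+(-x,T-t)$.

Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=0$ for $x\le-1/2$ and $\chi=1$ for $x\ge1/2$. Put $w=\chi w^++(1-\chi)w^-$. This function has the stated zeros and is positive on $[-1,1]\times I$, while $\mathcal Lw$ is supported in $|x|\le1/2$. Define $a=-\mathcal Lw/w^2$ for $|x|\le1$, and $a=0$ elsewhere. ∎
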